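\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{{\mathcal O}}
\newcommand{\LCP}{{\mathit{LCP}}}
\newcommand{\LPrF}{{\mathit{LPrF}}}
\newcommand{\LPF}{{\mathit{LPF}}}
\newcommand{\LPal}{{\mathit{LPal}}}
\newcommand{\LRep}{{\mathit{LRep}}}
\newcommand{\cost}{{\mathit{cost}}}
\newcommand{\leaf}{{\mathit{leaf}}}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{Longest Gapped Repeats and Palindromes in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each position of a word of length $n$ over an integer alphabet, we look for the longest word $u$ that starts there and is the right arm of a gapped repeat $uvu$, or of a gapped palindrome $u^Rvu$, whose gap $v$ has restricted length. Dumitran, Gawrychowski and Manea computed these tables in $\bigo(\alpha n)$ time under the restriction $|uv|\leq\alpha|u|$, and the table of repeats in $\bigo(n\log n)$ time under the restriction $g\leq|v|<G$. They asked whether these bounds can be improved. We compute all these tables deterministically in $\bigo(n)$ time, with a constant that does not depend on $\alpha$, $g$ or $G$. One algorithm covers all the cases. It handles every restriction $g\leq|v|<g+\Delta(|u|)$ in which $\Delta$ is positive, nondecreasing and satisfies $\Delta(2\ell)\leq2\Delta(\ell)$.
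\end{abstract}

\section{Introduction}

A gapped repeat is a word $uvu$, and a gapped palindrome is a word $u^Rvu$, where $u^R$ is the mirror image of $u$. The two outer factors are the arms, and $v$ is the gap. Such factors model repeats and hairpins in genetic sequences (see \citealp{Gu97}). Much of the algorithmic work on them is about listing the maximal ones under a restriction on the length of the gap (see \citealp{Brodal,KK09,KPPK17}).

Such a list can be much longer than the word. \citet{DGM17} proposed to store one number per position instead, as in the longest previous factor table and its variants \citep{CI08,CIKRW12}: the length of the longest right arm starting at that position. They studied three restrictions on the gap. For one of them, a lower bound that depends on the position, they obtained linear time. This paper is about the other two.

Let $w$ be a word of length $n$ and let $u$ be a non-empty prefix of $w[i..n]$. We say that $(u,v)$ is a \emph{repeat at $i$} if $w[1..i-1]$ ends with $uv$, and a \emph{palindrome at $i$} if $w[1..i-1]$ ends with $u^Rv$. The maximum of the empty set is taken to be $0$. In the first restriction, the two bounds on the gap are fixed numbers.

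\begin{problem}\label{pb:gG}
For a word $w$ of length $n$ and integers $0\leq g<G\leq n$, compute for all $1\leq i\leq n$:
\begin{itemize}
\item[a.] $\LPrF_{g,G}[i]=\max\{|u|\mid (u,v)$ is a palindrome at $i$ and $g\leq|v|<G\}$;
\item[b.] $\LPF_{g,G}[i]=\max\{|u|\mid (u,v)$ is a repeat at $i$ and $g\leq|v|<G\}$.
\end{itemize}
\end{problem}

\citet{DGM17} solved part (a) in $\bigo(n)$ time and part (b) in $\bigo(n\log n)$ time. They asked for a faster solution of (b) or, failing that, for a linear time algorithm finding just the longest such repeat. Recently, \citet{ALP26} gave a linear time algorithm for a related problem, in which the distance between the starting positions of the two occurrences is bounded. In Problem~\ref{pb:gG}(b), by contrast, the allowed starting positions of the left arm depend on its unknown length. We solve Problem~\ref{pb:gG}(b) in $\bigo(n)$ time (Theorem~\ref{th:gG}).

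In the second restriction, longer arms may be farther apart. A repeat or palindrome is \emph{$\alpha$-gapped} if $|uv|\leq\alpha|u|$. We assume that $\alpha$ is a ratio of two $\bigo(\log n)$-bit integers.

\begin{problem}\label{pb:alpha}
For a word $w$ of length $n$ and a number $1\leq\alpha\leq n$, compute for all $1\leq i\leq n$:
\begin{itemize}
\item[a.] $\LPal_\alpha[i]=\max\{|u|\mid (u,v)$ is a palindrome at $i$ and $|uv|\leq\alpha|u|\}$;
\item[b.] $\LRep_\alpha[i]=\max\{|u|\mid (u,v)$ is a repeat at $i$ and $|uv|\leq\alpha|u|\}$.
\end{itemize}
\end{problem}

\citet{DGM17} solved both parts in $\bigo(\alpha n)$ time, starting from the list of all maximal $\alpha$-gapped repeats or palindromes. These lists can be built in $\bigo(\alpha n)$ time, and their length is $\Theta(\alpha n)$ in the worst case (\citealp{CKK16,GIIKM18}; see \citealp{IK19} for better constants). So no method that goes through the whole list can have a better worst case. \citet{DGM17} asked whether the tables can be built without the list, and whether the longest $\alpha$-gapped repeat or palindrome can be found in less than $\bigo(\alpha n)$ time. As far as we know, their bounds have not been improved. We solve Problem~\ref{pb:alpha} in $\bigo(n)$ time for every $\alpha$ (Theorem~\ref{th:alpha}), which answers both questions.

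Both results come from a more general problem. Call a function $\Delta$ from the positive integers to the positive integers \emph{admissible} if it is nondecreasing and $\Delta(2\ell)\leq2\Delta(\ell)$ for all $\ell$. For instance, every positive nondecreasing subadditive function is admissible.

\begin{problem}\label{pb:gen}
For a word $w$ of length $n$, an integer $0\leq g\leq n$ and the values $\Delta(1),\ldots,\Delta(n)$ of an admissible function, compute for all $1\leq i\leq n$:
\begin{itemize}
\item[a.] $\max\{|u|\mid (u,v)$ is a palindrome at $i$ and $g\leq|v|<g+\Delta(|u|)\}$;
\item[b.] $\max\{|u|\mid (u,v)$ is a repeat at $i$ and $g\leq|v|<g+\Delta(|u|)\}$.
\end{itemize}
\end{problem}

Our main result is that Problem~\ref{pb:gen} can be solved in $\bigo(n)$ time (Theorem~\ref{th:main}). This is optimal, since the output has $n$ entries.

We group the arms by length into $\bigo(\log n)$ levels, and cover the word at each level by windows as wide as the allowed gaps. Where the factors of a window are rare, we list pairs of occurrences. Where they are frequent, we keep only a few copies of each and search a trie. One level may cost linear time. The main new ingredient is a potential function, based on how often factors occur in windows, which shows that all the levels together also cost linear time (Lemma~\ref{lem:cost}). Periodic factors need no separate treatment.

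Three ideas are taken from \citet{DGM17}: doubling the length of the arm from level to level, describing the right arms inside a maximal repeat by a weighted interval, and cutting a window into parts in which only one bound on the gap matters. Our sampling of positions is the standard difference cover construction, used for suffix sorting by \citet{BK03}. A similar alignment argument appears in the $\bigo(\alpha n)$ algorithms of \citet{DGM17}.

\section{Preliminaries}

We work in the word RAM with words of $\Theta(\log n)$ bits. All our algorithms are deterministic, and we make no attempt to optimise constants. As in \citet{DGM17}, the letters of $w$ belong to $\{1,\ldots,n\}$. Logarithms are binary. We write $[a,b)$ for $\{a,\ldots,b-1\}$, and $Z[a..b)$ for the factor $Z[a..b-1]$ of a word $Z$.

Let $\LCP(a,b)$ be the length of the longest common prefix of the suffixes starting at $a$ and $b$. After linear time preprocessing, we can obtain in constant time the value $\LCP(a,b)$, the analogous length of a longest common suffix, and the lexicographic rank of any suffix (see \citealp{KSB06,Gu97}). The compacted trie of a sorted list of factors can be built in time linear in their number, from the $\LCP$ values of neighbours in the list.

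Radix sort orders $\bigo(n)$ tuples, each made of $\bigo(1)$ integers of absolute value $n^{\bigo(1)}$, in $\bigo(n)$ time. We often have to sort many lists of total length $\bigo(n)$. We always sort them together, with the name of the list as the first component, so this takes $\bigo(n)$ time in total.

We need two facts about off-line queries and one about sampling.

\begin{lemma}[{\citealp[Lemma 4]{DGM17}}]\label{lem:stab}
Given $M$ subintervals of $[1,n+1)$ with weights in $\{1,\ldots,n\}$, we can compute in $\bigo(n+M)$ time, for every position, the largest weight of an interval containing it.
\end{lemma}

\begin{lemma}\label{lem:anc}
Consider a forest with $\bigo(n)$ nodes, in which each node $x$ has a label $\theta(x)$ that is $-\infty$ or an integer. A query $(x,\xi)$, with $\xi$ an integer, asks for the lowest ancestor of $x$ with label at least $\xi$, if there is one. If all these integers have absolute value $n^{\bigo(1)}$, then $\bigo(n)$ queries can be answered off-line in $\bigo(n)$ time.
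\end{lemma}
\begin{proof}
Add a common root with label $+\infty$. Process the queries by increasing $\xi$. Before each query, unite every node with label less than $\xi$ with its parent, unless this was done already. The answer is the topmost node in the set containing $x$, and the new root means that there is no answer. The unions follow the edges of a tree known in advance, so the structure of \citet{GT85} takes linear time.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $q$ divide $\tau$, and let $p,p'$ be integers. Among any $\tau$ consecutive integers there is exactly one $t$ such that $p+t\equiv0\pmod q$ and $(p'+t)\bmod\tau<q$.
\end{lemma}
\begin{proof}
The second condition selects $q$ cyclically consecutive residues of $t$ modulo $\tau$. As $q$ divides $\tau$, exactly one of them satisfies the first condition.
\end{proof}

\section{A common setting for repeats and palindromes}

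From now on we fix an instance of Problem~\ref{pb:gen}. Replacing $\Delta(\ell)$ by $\min\{\Delta(\min\{\ell,n\}),n\}$ changes no answer and preserves admissibility. So we assume that $\Delta\leq n$ and that every value of $\Delta$ is available in constant time.

Let $w'=w$ for repeats and $w'=w^R$ for palindromes. Let $N$ be the smallest power of two with $N\geq n+2$. We define a word $Z$, indexed by all the integers, by $Z[t]=w[t]$ and $Z[N+t]=w'[t]$ for $1\leq t\leq n$. All other positions hold pairwise distinct new letters. We store and preprocess only $Z[0..2N)$, and we call $X=[0,N)$ and $Y=[N,2N)$ its \emph{halves}.

Each position of $X\cup Y$ has a \emph{coordinate}. For $0\leq t<N$ we put $c(t)=t$, and we define
\[
\begin{array}{lll}
c(N+t)=g+t,&\lambda(\ell)=\ell&\text{for repeats,}\\
c(N+t)=g+n+1-t,\quad&\lambda(\ell)=1\quad&\text{for palindromes.}
\end{array}
\]
A \emph{triple} $(i,j,\ell)$ consists of positions $i\in X$, $j\in Y$ and a length $1\leq\ell\leq\LCP(i,j)$. It describes a right arm of length $\ell$ starting at $i$, and a left arm that starts (for repeats) or ends (for palindromes) at position $c(j)-g$ of $w$. In both cases the gap has length $g+c(i)-c(j)-\lambda(\ell)$. We call the triple \emph{valid} if
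\begin{equation}\label{eq:valid}
\lambda(\ell)\leq c(i)-c(j)<\lambda(\ell)+\Delta(\ell).
\end{equation}
Thus we have to compute $T[i]=\max\{\ell\mid(i,j,\ell)$ is valid for some $j\}$, for $1\leq i\leq n$.

A triple is \emph{tight} if $\ell=\LCP(i,j)$. In the case of repeats, it is \emph{blocked} if $c(i)-c(j)=\ell$, which means that the gap has length exactly $g$. A blocked triple is valid for every admissible function. In the case of palindromes no triple is called blocked.

A \emph{match} is a tight triple $(i_0,j_0,m)$ with $Z[i_0-1]\neq Z[j_0-1]$. It \emph{contains} the triples $(i_0+t,j_0+t,\ell)$ with $t\geq0$ and $t+\ell\leq m$. Every triple is contained in exactly one match, which can be found in constant time by extending the triple in both directions.

\begin{lemma}\label{lem:tight}
Every valid triple $(i,j,\ell)$ with $\ell=T[i]$ is tight or blocked. A match that contains a blocked triple also contains a tight blocked triple of the same length.
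\end{lemma}
\begin{proof}
If $(i,j,\ell)$ is not tight, then $(i,j,\ell+1)$ is a triple, and it is not valid. Since $\lambda+\Delta$ is nondecreasing, it must violate the first inequality of~\eqref{eq:valid}. So $\lambda(\ell)\leq c(i)-c(j)<\lambda(\ell+1)$, which is possible only for repeats, and then $c(i)-c(j)=\ell$.

For repeats, $c(i)-c(j)$ is the same for all the triples of a match. So a blocked triple remains blocked when it is shifted to the right end of its match, where it is tight.
\end{proof}

\begin{lemma}\label{lem:matches}
Given a list of $\bigo(n)$ matches, we can compute in $\bigo(n)$ time, for every $i$, the largest $\ell$ such that some listed match contains a valid triple $(i,j,\ell)$ that is tight or blocked.
\end{lemma}
\begin{proof}
The tight triples of a match $(i_0,j_0,m)$ are $(i_0+m-\ell,j_0+m-\ell,\ell)$, for $1\leq\ell\leq m$. Such a triple is valid if and only if
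\[
\sigma\ell\leq d<\sigma\ell+\Delta(\ell),
\]
where $\sigma=1$ and $d=c(i_0)-c(j_0)$ for repeats, while $\sigma=2$ and $d=c(i_0)-c(j_0)+2m-1$ for palindromes. The function $\sigma\ell+\Delta(\ell)$ is increasing and $|d|=\bigo(n)$. Hence these $\ell$ form an interval, which we find in constant time from a table, of size $\bigo(n)$, of the inverse of this function. The corresponding positions $i_0+m-\ell$ also form an interval, and we give it the weight $i_0+m-1$. We apply Lemma~\ref{lem:stab} to these intervals. The largest weight at $i$, minus $i-1$, is the largest length of a valid tight triple at $i$ in the listed matches.

For repeats, the match contains blocked triples exactly when $1\leq d\leq m$. They have length $d$ and start at the positions $i_0,\ldots,i_0+m-d$. We give this interval the weight $d$ and apply Lemma~\ref{lem:stab} a second time.
\end{proof}

\section{Branching inside windows}

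In this section we cover $Z$ by windows, assign a cost to each of them, and show that the total cost is linear. The algorithm never computes these costs. They are used only in its analysis.

For $k\geq2$, let $\tau=2^k$ and let $W=W_k$ be the smallest power of two that is at least $\max\{6\tau,\Delta(6\tau)\}$. Then $W\geq8\tau$ and, by admissibility,
\begin{equation}\label{eq:W}
W_{k+1}\in\{W_k,2W_k\}.
\end{equation}
The \emph{levels} are the integers $k\geq2$ with $3\cdot2^k\leq n$. A triple is at level $k$ if its length is in $[3\tau,6\tau)$. Every triple of length at least $12$ is at exactly one level.

Let $P[s,s')=\{p\in X\cup Y\mid s\leq c(p)<s'\}$. The \emph{frames} of level $k$ are the sets
\[
F_e=P[(e-3)W,(e+2)W),\qquad\text{for the integers } 0\leq e<N/W.
\]
A frame is a union of at most two intervals and has at most $10W$ positions. Each position is in at most five frames of a level.

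\begin{remark}\label{rem:frame}
If $(i,j,\ell)$ is valid and at level $k$, then $0<c(i)-c(j)<2W$ by~\eqref{eq:valid}. So the frame $F_{\lfloor i/W\rfloor}$ contains all the positions of $X$ within distance $6\tau$ of $i$, and all the positions of $Y$ within distance $6\tau$ of $j$.
\end{remark}

The \emph{$r$-context} of a position $p$ is the word $Z[p-r..p+r)$. The \emph{$r$-classes} of a set $P$ of positions are the maximal subsets of $P$ whose members have the same $r$-context. At level $k$, we call the $(\tau/4)$-classes \emph{coarse} and the $8\tau$-classes \emph{fine}. For a fine class $y$, let $\hat y$ be the coarse class containing it. We define
\[
\cost_k(P)=\frac1\tau\sum_{y\text{ fine class of }P}\min\{|y|,\tau\}\cdot\min\{|\hat y|-|y|,\tau\}.
\]
Adding positions to $P$ cannot decrease its cost. A coarse class with at most $\tau$ members contributes $1/\tau$ for each ordered pair of members lying in different fine classes. In a larger coarse class, the two minima limit the contribution. These two cases will pay for the two parts of the algorithm.

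\begin{lemma}\label{lem:cost}
The sum of $\cost_k(F)$, over all levels $k$ and all frames $F$ of level $k$, is at most $720N$.
\end{lemma}
\begin{proof}
The idea is to use a bounded potential that grows by a constant fraction of the cost when contexts get longer, and does not decrease when windows get wider. For $f\geq0$ and $\kappa>0$ let
\[
h(f,\kappa)=\frac{f\kappa}{f+\kappa}=\min_{0\leq t\leq1}\bigl(t^2f+(1-t)^2\kappa\bigr).
\]
As a minimum of linear forms with non-negative coefficients, $h$ is nondecreasing in both arguments and satisfies $h(f+f',\kappa+\kappa')\geq h(f,\kappa)+h(f',\kappa')$. Also, $\frac12\min\{f,\kappa\}\leq h(f,\kappa)\leq f$. Let $\varphi(P,r,\kappa)$ be the sum of $h(|y|,\kappa)$ over the $r$-classes $y$ of $P$, so that $0\leq\varphi(P,r,\kappa)\leq|P|$. If $P_1,\ldots,P_\rho$ are pairwise disjoint, then superadditivity, applied to each context separately, gives
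\begin{equation}\label{eq:merge}
\varphi(P_1\cup\cdots\cup P_\rho,r,\rho\kappa)\geq\sum_{t=1}^{\rho}\varphi(P_t,r,\kappa).
\end{equation}

We first show that, for every set $P$,
\begin{equation}\label{eq:split}
\cost_k(P)\leq12\bigl(\varphi(P,8\tau,\tau)-\varphi(P,\tau/4,\tau)\bigr).
\end{equation}
Take a coarse class of size $f$ that splits into fine classes of sizes $f_1\geq\cdots\geq f_m$. Its contribution to the cost is $\sum_t\gamma_t$, where $\gamma_t=\min\{f_t,\tau\}\min\{f-f_t,\tau\}/\tau$. Its contribution to the difference of the two values of $\varphi$ is
\[
\sum_{t=1}^m h(f_t,\tau)-h(f,\tau)=\sum_{t=1}^m h(f_t,\tau)\,\frac{f-f_t}{f+\tau}.
\]
For $t\geq2$ we have $f_t\leq f/2$, hence $f+\tau\leq3\max\{f-f_t,\tau\}$ and $\frac{f-f_t}{f+\tau}\geq\frac{\min\{f-f_t,\tau\}}{3\tau}$. So the $t$-th term on the right is at least $\gamma_t/6$. The first term is non-negative. Moreover, $\min\{f-f_1,\tau\}\leq\sum_{t\geq2}\min\{f_t,\tau\}$, and $f_1\leq f-f_t$ for $t\geq2$. Therefore $\gamma_1\leq\sum_{t\geq2}\gamma_t$, and~\eqref{eq:split} follows.

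Next we average over all the windows of width $6W$. For every $k\geq2$ define
\[
\Phi_k=\frac1W\sum_{s\in\mathbb Z}\varphi(P[s,s+6W),\tau/4,\tau),\qquad
\Phi'_k=\frac1W\sum_{s\in\mathbb Z}\varphi(P[s,s+6W),8\tau,\tau).
\]
Each of the $2N$ positions is in $6W$ windows, so $0\leq\Phi_k\leq12N$. The frame $F_e$ is contained in $P[s,s+6W)$ for the $W$ values of $s$ with $(e-4)W<s\leq(e-3)W$. These ranges of $s$ are disjoint for different $e$. Since the cost is monotone, \eqref{eq:split} gives
\[
\sum_e\cost_k(F_e)\leq\frac1W\sum_{s\in\mathbb Z}\cost_k(P[s,s+6W))\leq12(\Phi'_k-\Phi_k).
\]

Finally, we compare $\Phi'_k$ with $\Phi_{k+5}$, which is also defined by $8\tau$-contexts. By~\eqref{eq:W}, $W_{k+5}=\rho W$ for an integer $1\leq\rho\leq32$. By~\eqref{eq:merge} and the monotonicity of $h$,
\[
\varphi(P[s,s+6\rho W),8\tau,32\tau)\geq\sum_{t=0}^{\rho-1}\varphi(P[s+6tW,s+6(t+1)W),8\tau,\tau).
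\]
Summing over $s$ and dividing by $\rho W$, we get $\Phi_{k+5}\geq\Phi'_k$. So the frames of level $k$ cost at most $12(\Phi_{k+5}-\Phi_k)$. The sum over the levels telescopes, and is at most $12\cdot5\cdot12N$.
\end{proof}

\section{Gap bounded by a function of the arm}

We now solve Problem~\ref{pb:gen}. Informally, the two arms of a long triple pass through a pair of sampled positions, which we call a link. If one end of the link lies in a region with few links, we can afford to list it, and so we find the match containing the triple. If both ends lie in regions with many links, we cut these regions into short tiles. Few of the tiles are different, so we can afford to put one copy of each in a trie.

Let $\omega$ be the largest power of two not exceeding $\log N$. At level $k$ put $q=q_k=\min\{2^{\lfloor k/2\rfloor},\omega\}$. Then $q^2\leq\tau$, and $q$ divides both $\tau/2$ and $\omega$. There are at most $\log N<2\omega$ levels, so
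\begin{equation}\label{eq:q}
\sum_k N/q_k=\bigo(n).
\end{equation}
We cut $[0,2N)$ into consecutive \emph{segments} of length $\tau$, and also into consecutive \emph{tiles} of length $q$. Each tile lies in one segment, and each segment lies in one half.

Fix a frame $F$ of level $k$. A position $p$ with $[p,p+2\tau)\subseteq F$ is an \emph{$A$-sample} if $p\equiv0\pmod q$, and a \emph{$B$-sample} if $p\bmod\tau<q$. A \emph{link} is an ordered pair $(a,b)$, where $a$ is an $A$-sample, $b$ is a $B$-sample, $a\neq b$ and $\LCP(a,b)\geq2\tau$. Its ends $a$ and $b$ may be in the same half. The \emph{degree} of a segment $S$ is the number of links with $a\in S$ plus the number of links with $b\in S$.

Let $C=2^{11}$. A segment is \emph{heavy} if its degree exceeds $C\tau$, and \emph{light} otherwise. A link $(a,b)$ is \emph{cheap} if $\LCP(a,b)<6\tau$ and at least one of its ends is in a light segment. A tile is \emph{active} if it is contained in $F$ and its own segment or the next segment is heavy. The \emph{type} of the tile $[a,a+q)$ is the word $Z[a..a+7\tau)$. Samples, links, degrees and active tiles are always taken with respect to a given frame.

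\begin{lemma}\label{lem:dich}
Let $(i,j,\ell)$ be a valid tight triple at level $k$. In the frame $F_{\lfloor i/W\rfloor}$, either $(i+t,j+t)$ is a cheap link for some $0\leq t<\tau$, or the tiles containing $i$ and $j$ are both active.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, there is $t\in[0,\tau)$ with $i+t\equiv0\pmod q$ and $(j+t)\bmod\tau<q$. We have $2\tau<\LCP(i+t,j+t)=\ell-t<6\tau$. By Remark~\ref{rem:frame}, the frame contains both arms and both tiles, so $(i+t,j+t)$ is a link. If it is not cheap, then both its ends are in heavy segments. The position $i+t$ is in the segment of $i$ or in the next one, and the same holds for $j$. So both tiles are active.
\end{proof}

The next three lemmas bound the number of cheap links and the number of types of active tiles.

\begin{lemma}\label{lem:cheap}
A frame $F$ of level $k$ has $\bigo(\cost_k(F))$ cheap links.
\end{lemma}
\begin{proof}
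Let $\Lambda$ be the number of cheap links. Name the ends of each cheap link $p$ and $p'$, so that $p$ is in a light segment. For each $t\in[\tau/2,3\tau/2)$, let the link \emph{produce} the pair $(z,z')=(p+t,p'+t)$. Both $z$ and $z'$ are in $F$. Since $2\tau\leq\LCP(p,p')<6\tau$, they are in the same coarse class of $F$ and in different fine classes. In all, $\tau\Lambda$ pairs are produced, counted with multiplicity. We bound this number for each fine class $y$ in which $z$ may lie.

Fix $z\in y$. By Lemma~\ref{lem:cover}, a given pair $(z,z')$ is produced at most twice, once with $p$ as the $A$-sample and once with $p$ as the $B$-sample. So at most $2(|\hat y|-|y|)$ produced pairs start with $z$. Also, $p$ must lie in $(z-3\tau/2,z-\tau/2]$. This range meets at most two segments, and only light ones count. So at most $2C\tau$ produced pairs start with $z$. Together, these bounds show that at most $2C\min\{|\hat y|-|y|,\tau\}$ produced pairs start with $z$.

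We claim that at most $(C+33)\tau$ members of $y$ start a produced pair. Call $z\in F$ \emph{central} if $[z-8\tau,z+8\tau)\subseteq F$. At most $32\tau$ positions of $F$ are not central, so we may assume that some central $z\in y$ starts a produced pair. Let $S$ be the light segment containing the corresponding end $p$. For every $a\in S$ we have $[a,a+2\tau)\subseteq[z-8\tau,z+8\tau)$. Let $z''\neq z$ be another central member of $y$. By Lemma~\ref{lem:cover}, there is $a\in S$ such that $a\equiv0\pmod q$ and $b=a+z''-z$ satisfies $b\bmod\tau<q$. As $z$ and $z''$ are central and have the same $8\tau$-context, $(a,b)$ is a link. Different $z''$ give different links. Hence $y$ has at most $C\tau+1$ central members, which proves the claim.

Thus at most $(C+33)\min\{|y|,\tau\}$ members of $y$ start a produced pair. Summing over $y$, we obtain $\tau\Lambda\leq2C(C+33)\,\tau\cost_k(F)$.
\end{proof}

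\begin{lemma}\label{lem:heavy}
If $S=[s,s+\tau)$ is heavy in $F$, then $[s+\tau,s+2\tau)\subseteq F$ and the word $Z[s+\tau..s+2\tau)$ has more than $C\tau/2$ occurrences contained in $F$. Moreover, $W\geq128\tau$.
\end{lemma}
\begin{proof}
Suppose that more than $C\tau/2$ links $(a,b)$ have $a\in S$; the case $b\in S$ is symmetric. For each of them, $[s+\tau,s+2\tau)\subseteq[a,a+2\tau)\subseteq F$. So the word also occurs at position $s+\tau+b-a$, inside $[b,b+2\tau)\subseteq F$. By Lemma~\ref{lem:cover}, the difference $b-a$ determines the link, so these occurrences are distinct. It follows that $C\tau/2<|F|\leq10W$. Since $W/\tau$ is a power of two, it is at least $128$.
\end{proof}

\begin{lemma}\label{lem:types}
If the active tiles of a frame $F$ of level $k$ have $D$ different types, then $qD\leq5(\cost_k(F)+|F|/q)$.
\end{lemma}
\begin{proof}
Choose one active tile of each type. Let $p$ be a position of a chosen tile $[a,a+q)$, and let $[s,s+\tau)$ be a heavy segment that makes this tile active. Then $p\in[s-\tau,s+\tau)$. There is $\nu\in\{1,\ldots,5\}$ such that $z=p+\nu\tau/2$ lies in $[s+5\tau/4,s+7\tau/4)$. The $(\tau/4)$-context of $z$ lies inside $Z[s+\tau..s+2\tau)$. By Lemma~\ref{lem:heavy}, $z\in F$ and its coarse class has at least $2\tau$ members.

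Let $y$ be the fine class of $z$. The three items $y$, $\nu$ and $z\bmod q$ determine $p$. Indeed, $p-a=z\bmod q$ because $q$ divides $\tau/2$. So we know where $[a,a+7\tau)$ lies inside $[z-8\tau,z+8\tau)$, and the context of $y$ gives the type of the tile. The members of $y$ have at most $\min\{|y|,q\}$ residues modulo $q$. Therefore
\[
qD\leq5\sum_{y:\ |\hat y|\geq2\tau}\min\{|y|,q\}.
\]
If $|y|\leq|\hat y|/2$, then $|\hat y|-|y|\geq\tau$, and $y$ contributes $\min\{|y|,\tau\}\geq\min\{|y|,q\}$ to the cost. Each coarse class has at most one fine class with $|y|>|\hat y|/2$, and at most $|F|/(2\tau)$ coarse classes appear in the sum. So the remaining terms add up to at most $q|F|/(2\tau)\leq|F|/q$.
\end{proof}

We turn to the algorithm, beginning with the cheap links.

\begin{lemma}\label{lem:list}
In $\bigo(n)$ total time we can list the cheap links, and the active tiles grouped by type, of all the frames of all the levels.
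\end{lemma}
\begin{proof}
Each position is in at most five frames of a level, and $q/\tau\leq1/q$. So the frames of level $k$ have $\bigo(N/q)$ samples, tiles and segments in total. By~\eqref{eq:q}, this is $\bigo(n)$ over all the levels.

Sort the samples of each frame by the ranks of their suffixes. Using $\LCP$ queries between neighbours, cut the sorted list into \emph{groups} that share a prefix of length $2\tau$, and cut these into \emph{subgroups} that share a prefix of length $6\tau$. A sample forms a link with every sample of the other kind in its group, except one at the same position. So the degrees are obtained by counting, and they give the heavy segments and the active tiles. We group the active tiles by type in the same way, by sorting their first positions.

Now take a sample in a light segment. It forms cheap links exactly with the samples of the other kind that are in its group but not in its subgroup. These make up two ranges in the sorted list of the samples of that kind, and we report them in constant time each. Every cheap link is reported once or twice. By Lemmas~\ref{lem:cheap} and~\ref{lem:cost}, there are $\bigo(n)$ of them.
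\end{proof}

Call a triple $(i,j,\ell)$ at level $k$ \emph{dense} if the tiles of $i$ and $j$ are both active in some frame of level $k$. A position may be in an active tile at many levels, so we cannot spend constant time on it at each of them. We first find the right level for every position, handling a whole tile in one machine word. Only then do we look for exact lengths.

\begin{lemma}\label{lem:dense}
In $\bigo(n)$ time we can compute numbers $T'[i]\leq T[i]$ such that $T'[i]\geq\ell$ for every valid triple $(i,j,\ell)$ that is tight and dense.
\end{lemma}
\begin{proof}
\emph{Reduction to one inequality.} Consider a frame with an active tile. By Lemma~\ref{lem:heavy} we have $W\geq128\tau$. The definition of $W$ then gives $\Delta(6\tau)>W/2$, and admissibility gives $\Delta(3\tau)>W/4$. So
\[
\lambda(\ell)\leq W/16\quad\text{and}\quad\Delta(\ell)>W/4\qquad\text{for all }\ell\in[3\tau,6\tau).
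\]
Divide the active tiles $[a,a+q)$ of each half into at most $80$ \emph{cells}, according to the value $\lfloor16c(a)/W\rfloor$. An \emph{instance} is a pair of non-empty cells of the frame, one in $X$ and one in $Y$.

Let $i$ and $j$ range over the positions of the two cells of an instance. The values $c(i)-c(j)$ differ from each other by less than $W/8+2q\leq3W/16$. If the smallest of them is at least $W/16$, then the first inequality of~\eqref{eq:valid} always holds at this level, and we put $\varepsilon=1$ and $\beta(\ell)=\lambda(\ell)+\Delta(\ell)-1$. Otherwise all of them are less than $W/4$, so the second inequality always holds, and we put $\varepsilon=-1$ and $\beta(\ell)=-\lambda(\ell)$. In both cases, since $c(i)=i$, a triple $(i,j,\ell)$ at level $k$ is valid if and only if
\begin{equation}\label{eq:one}
\varepsilon i\leq\varepsilon c(j)+\beta(\ell).
\end{equation}

\emph{The tries.} In each instance we keep one tile of each type from each of the two cells. In $X$ the choice is arbitrary. In $Y$ we keep the tile $[a,a+q)$ with the largest $\varepsilon c(a)$. We build the compacted trie of the words $Z[p..p+6\tau)$, for all the positions $p$ of the kept tiles. Such a word is determined by the type of the tile and the offset of $p$ in it. So every position $p$ of the two cells, kept or not, has a leaf $\leaf(p)$ spelling $Z[p..p+6\tau)$, which we can reach in constant time.

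If a node $x$ spells a word of length $\ell\in[3\tau,6\tau)$, we give it the label
\[
\theta(x)=\beta(\ell)+\max\{\varepsilon c(j)\mid j\in Y\text{ is kept and }\leaf(j)\text{ is below }x\}.
\]
If there is no such $j$, or if the length is outside this range, we put $\theta(x)=-\infty$. A frame has $\bigo(1)$ instances. By Lemmas~\ref{lem:types} and~\ref{lem:cost} and by~\eqref{eq:q}, there are $\bigo(n)$ kept positions over all the instances of all the levels. So we can sort them by rank, build the tries and compute the labels bottom-up in $\bigo(n)$ time.

Let $i$ be a position of the cell in $X$. An ancestor $x$ of $\leaf(i)$ is \emph{good for $i$} if $\theta(x)\geq\varepsilon i$. We use two properties.
\begin{itemize}
\item[(i)] If a good ancestor spells a word of length $\ell$, then some triple $(i,j,\ell)$ is valid and at level $k$. Indeed, take the $j$ that gives the maximum in $\theta(x)$ and apply~\eqref{eq:one}.
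\item[(ii)] If $(i,j,\ell)$ is valid, tight and at level $k$, with $j$ in the other cell, then some good ancestor spells a word of length $\ell$. Indeed, let $j'\in Y$ be the kept position with the same type and offset as $j$. Then $\leaf(j')=\leaf(j)$ and $\varepsilon c(j')\geq\varepsilon c(j)$. As $\LCP(i,j)=\ell<6\tau$, the lowest common ancestor of $\leaf(i)$ and $\leaf(j')$ spells a word of length $\ell$. It is good by~\eqref{eq:one}.
\end{itemize}

\emph{Finding the level.} For each level $k$ we compute a vector $E_k$ of $N$ bits, where $E_k[i]=1$ if and only if $i$ has a good ancestor in some instance of level $k$. We store $\omega$ bits per machine word. Then all the vectors take $\bigo(n)$ words, and the bits of a tile are in a single word.

Fix an instance and a type in its cell in $X$. For $0\leq t<q$, let $\mu_t$ be the largest label on the path from the root to the leaf of offset $t$ of this type. These maxima are computed top-down. In a tile $[a,a+q)$ of this type and this cell, the position $a+t$ has a good ancestor if and only if $\varepsilon a\leq\mu_t-\varepsilon t$. We sort the finite keys $\mu_t-\varepsilon t$ together with the keys $\varepsilon a$ of these tiles in decreasing order, with the former first in case of a tie. We scan this list with a mask of $q$ bits, initially zero. At the key $\mu_t-\varepsilon t$ we set bit $t$. At the key $\varepsilon a$ the mask shows which positions of the tile have a good ancestor, and we add it to $E_k$ with one shift and one bitwise OR. This takes constant time per kept position and per active tile of the instance, hence $\bigo(n)$ time in total.

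Next we compute $k(i)=\max\{k\mid E_k[i]=1\}$, for all $i$ for which this set is non-empty. We go through the levels in decreasing order and maintain the bit vector of the positions not yet assigned. We intersect it with $E_k$ word by word, and extract and clear the resulting bits using a table of size $2^\omega\leq N$. Each position is extracted at most once, so this also takes $\bigo(n)$ time.

\emph{Finding the length.} At level $k(i)$, the tile of $i$ takes part in $\bigo(1)$ instances. In each of them we ask for the lowest good ancestor of $\leaf(i)$. Lemma~\ref{lem:anc} answers these $\bigo(n)$ queries in $\bigo(n)$ time. We let $T'[i]$ be the largest length spelled by an answer, and put $T'[i]=0$ if $k(i)$ is undefined.

By (i), $T'[i]\leq T[i]$. Let $(i,j,\ell)$ be valid, tight and dense, at level $k$. By (ii), $k(i)\geq k$. If $k(i)=k$, then (ii) also gives $T'[i]\geq\ell$. If $k(i)>k$, then $T'[i]\geq3\cdot2^{k(i)}>\ell$.
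\end{proof}

It remains to deal with the blocked triples and the very short arms.

\begin{theorem}\label{th:main}
Problem~\ref{pb:gen} can be solved in $\bigo(n)$ time.
\end{theorem}
\begin{proof}
We compute three lower bounds on $T[i]$ and output the largest.

First, for each $\ell<12$, we sort the positions $p\in X\cup Y$ by the word $Z[p..p+\ell)$ and then by coordinate. A scan finds, for each $i\in X$, the position $j\in Y$ with the same word and the largest coordinate not exceeding $c(i)-\lambda(\ell)$. There is a valid triple of length $\ell$ at $i$ if and only if this $j$ exists and $(i,j,\ell)$ is valid. The first bound is the largest such $\ell$.

Second, we run the algorithm of Lemma~\ref{lem:list} twice, once for $\Delta$ and once for the constant function $1$, which is admissible. We extend each cheap link with one end in each half to the match that passes through it. This gives $\bigo(n)$ matches. The second bound is obtained from them by Lemma~\ref{lem:matches}, applied with the original function $\Delta$.

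The third bound is the value $T'[i]$ of Lemma~\ref{lem:dense}, for the original function $\Delta$.

Each step takes $\bigo(n)$ time, and none of the bounds exceeds $T[i]$. To see that one of them equals $T[i]$, take a valid triple $(i,j,\ell)$ with $\ell=T[i]$. If $\ell<12$, the first step finds it. Otherwise, by Lemma~\ref{lem:tight}, it is tight or blocked.

If it is tight, then by Lemma~\ref{lem:dich} its match is listed or the triple is dense. So the second or the third bound equals $\ell$.

If it is blocked, then by Lemma~\ref{lem:tight} its match contains a tight blocked triple of length $\ell$. That triple is valid for the constant function $1$. For this function $W=8\tau$ at every level, so by Lemma~\ref{lem:heavy} no segment is heavy and no tile is active. By Lemma~\ref{lem:dich} the match is listed in the second run, and the second bound equals $\ell$.
\end{proof}

\begin{remark}
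The proofs use no relation between the letters of $w$ and those of $w'$. So we may rename the letters of $w'$ by any permutation of the alphabet. Hence Theorem~\ref{th:main} also holds for the factors $f(u)vu$, where $f$ is a bijective letter-to-letter morphism or antimorphism. These are the gapped pseudo-repeats discussed by \citet{DGM17}, and they include Watson--Crick hairpins.
\end{remark}

\section{Bounded gaps and $\alpha$-gapped repeats and palindromes}

The two problems from the introduction are special cases of Problem~\ref{pb:gen}.

\begin{theorem}\label{th:gG}
Problem~\ref{pb:gG} can be solved in $\bigo(n)$ time, for all $g$ and $G$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:main} with the constant function $\Delta=G-g$.
\end{proof}

\begin{theorem}\label{th:alpha}
Problem~\ref{pb:alpha} can be solved in $\bigo(n)$ time, for every $\alpha$.
\end{theorem}
\begin{proof}
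Take $g=0$ and $\Delta(\ell)=\lfloor(\alpha-1)\ell\rfloor+1$. Then $|v|<\Delta(|u|)$ is equivalent to $|uv|\leq\alpha|u|$. The function $\Delta$ is admissible, since $\lfloor2t\rfloor\leq2\lfloor t\rfloor+1$ for every real $t$. Now apply Theorem~\ref{th:main}.
\end{proof}

The tables also give the longest structures in the whole word.

\begin{theorem}
In a word of length $n$ we can find in $\bigo(n)$ time an $\alpha$-gapped repeat and an $\alpha$-gapped palindrome with the longest arm. The same holds for repeats and palindromes with $g\leq|v|<G$.
\end{theorem}
\begin{proof}
A largest entry of the corresponding table gives the right arm. To find the left arm, we try all its possible positions, with one $\LCP$ query for each.
\end{proof}

\section{Future Work}

All the tables introduced by \citet{DGM17} can now be computed in linear time. Two extensions of Problem~\ref{pb:gen} remain open.

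The first is to remove the condition $\Delta(2\ell)\leq2\Delta(\ell)$. It is what makes the sum in Lemma~\ref{lem:cost} telescope, and it is used again in Lemma~\ref{lem:dense}. We do not know whether linear time is possible for every nondecreasing $\Delta$, or even for $\Delta(\ell)=\ell^2$.

The second is to let the lower bound on the gap also grow with the arm, as in $\alpha_1|u|\leq|uv|\leq\alpha_2|u|$ with $\alpha_1$ large. Our treatment of blocked triples relies on the lower bound being fixed, so this case seems to need a further idea.

\end{document}
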